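\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Log-concavity and higher Tur\'an inequalities for Euler transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,a_2,\dots$ be a non-decreasing, log-concave sequence of positive real numbers. We prove that the coefficients of $\prod_{n\ge1}(1-q^n)^{-a_n}$ are log-concave if and only if $a_2\le\binom{a_1}{2}$, that is, if and only if the first of the infinitely many inequalities holds. Constant sequences give the conjectures of Chern--Fu--Tang and Heim--Neuhauser for every real number of colors $\alpha\ge3$. The proof uses no modularity, asymptotic formulas, or machine computation. We also show that if $a_1^2\ge Cda_2$, with $C$ absolute, then the Jensen polynomials of degree $d$ are hyperbolic for every shift. The linear dependence on $d$ is optimal, even for colored partitions.
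\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{intro}

Inequalities between partition numbers are traditionally deduced from asymptotic formulas. The model is the formula of Hardy and Ramanujan \cite{HR},
\[
p(n)\sim\frac1{4\sqrt3\,n}e^{\pi\sqrt{\frac{2n}3}},
\]
which comes from the modularity of the Dedekind eta function. Effective forms of it allowed Nicolas \cite{N} and DeSalvo and Pak \cite{DP} to show that $p(n)$ is \emph{log-concave} for $n>25$, that is, $p(n)^2\ge p(n-1)p(n+1)$. In the same way, Bessenrodt and Ono \cite{BO} determined when $p(m)p(n)\ge p(m+n)$.

Log-concavity is the case $d=2$ of the \emph{Tur\'an inequalities of order $d$}. For a sequence $(p_n)$, these assert that the \emph{Jensen polynomial}
\[
J^{d,n}(X):=\sum_{j=0}^d\binom djp_{n+j}X^j
\]
is \emph{hyperbolic}, meaning that all of its zeros are real. Following a conjecture of Chen, Jia, and Wang \cite{CJW}, Griffin, Ono, Rolen, and Zagier \cite{GORZ} proved this for $p(n)$ when $n$ is large in terms of $d$. Many other sequences have since been treated for large $n$; see \cite{BBR,OPR}.

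The small exceptional values of $n$ can disappear when the parts are colored. Define the \emph{fractional partition function} by
\[
\sum_{n\ge0}p_\alpha(n)q^n:=\prod_{n\ge1}(1-q^n)^{-\alpha}.
\]
For integers $\alpha\ge3$, a conjecture of Chern, Fu, and Tang \cite{CFT} says that $p_\alpha(n)$ is log-concave for \emph{all} $n$. Heim and Neuhauser \cite{HN} extended the conjecture to real $\alpha$, and with Tr\"oger \cite{HNT} they proposed analogues for plane partitions.

Bringmann, Kane, Rolen, and Tripp \cite{BKRT} proved the Chern--Fu--Tang conjecture. They used an exact formula of Rademacher type for $n$ beyond roughly $2\alpha^{11}$, reduced to $\alpha\le5$ by convolution, and checked the remaining cases by computer. The check for $\alpha=5$ took $71$ days. In \cite[Section 5]{BKRT} they asked for other infinite families of log-concave sequences, for a proof valid on intervals of $\alpha$, and for the range in which the higher Tur\'an inequalities hold.

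We show that the underlying phenomenon does not depend on the eta function. The \emph{Euler transform} of a sequence $a=(a_n)_{n\ge1}$ is defined by
\[
\sum_{n\ge0}p_a(n)q^n:=\prod_{n\ge1}(1-q^n)^{-a_n}.
\]
If there are $a_n$ objects of size $n$, then $p_a(n)$ counts the multisets of total size $n$. Call $a$ \emph{admissible} if it is a non-decreasing, log-concave sequence of positive real numbers. Every infinite log-concave sequence of positive integers is admissible, since a single decrease would force it to tend to zero.

\begin{theorem}\label{main}
If $a$ is admissible, then the following are equivalent.
\begin{enumerate}
\item We have $p_a(n)^2\ge p_a(n-1)p_a(n+1)$ for all $n\ge1$.
\item We have $p_a(m)p_a(n)\ge p_a(m+n)$ for all $m,n\ge0$.
\item We have $a_2\le\frac12a_1(a_1-1)$.
\end{enumerate}
In this case the inequality in \textup{(1)} is strict for all $n\ge2$.
\end{theorem}

The closest general result is due to Hansen \cite{Ha}; see also Bender and Canfield \cite{BC}. It concerns series of the form
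\begin{equation}\label{exp}
P(q)=\sum_{n\ge0}p_nq^n=\exp\Bigg(\sum_{k\ge1}b_k\frac{q^k}k\Bigg),
\end{equation}
and says that if $(b_k)$ is positive and log-concave, then $(p_n)$ is log-concave exactly when $b_2\le b_1^2$. This covers sets of labeled objects, and Theorem~\ref{main} is its unlabeled counterpart. Hansen's hypothesis fails for Euler transforms such as $p_\alpha$, where $b_k=\alpha\sigma(k)$ is an irregular divisor sum. Our main tool is an identity which requires no smoothness of $(b_k)$. Its simplest consequence is the following.

\begin{theorem}\label{criterion}
If $b_k>0$ and $2b_{j+\ell}\le b_jb_\ell$ for all $j,k,\ell\ge1$, then the coefficients of \eqref{exp} are log-concave. This is false if $2$ is replaced by any smaller constant.
\end{theorem}

We next show that taking powers improves log-concavity to the Tur\'an inequalities of all orders, at a universal rate.

\begin{theorem}\label{powers}
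There is an absolute constant $C$ with the following property. Suppose that $f(q)=\exp(\sum_{k\ge1}\lambda_kq^k)$ has log-concave coefficients, where $\lambda_1>0$ and $\lambda_k\ge0$. If $d\ge1$ and $m\ge Cd$ is real, then for every $n\ge0$ the polynomial $J^{d,n}$ attached to the coefficients of $f^m$ has $d$ distinct real zeros.
\end{theorem}

This may be compared with the theorem of Odlyzko and Richmond \cite{OR} that high powers of a polynomial with positive coefficients are log-concave. There the required exponent depends on the polynomial.

Our first corollary shows that three colors suffice in great generality.

\begin{corollary}\label{colors}
\textup{(1)} If $1,u_1,u_2,\dots$ is non-decreasing and log-concave and $\alpha\ge3$, then $\prod_{n\ge1}(1-q^n)^{-\alpha u_n}$ has log-concave coefficients.

\textup{(2)} If $\gamma\ge0$ and $\alpha>0$, then $\prod_{n\ge1}(1-q^n)^{-\alpha n^\gamma}$ has log-concave coefficients if and only if $\alpha\ge2^{\gamma+1}+1$.
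\end{corollary}

\begin{remark*}
For $\gamma=0$ this is the Heim--Neuhauser conjecture for $\alpha\ge3$. For $\gamma=1$, together with the strictness in Theorem~\ref{main}, it gives Conjectures 2 and 3 of \cite{HNT} for $\alpha>5$. These conjectures also make predictions for smaller $\alpha$, where the first inequality fails. We do not treat those ranges.
\end{remark*}

The second corollary is a version of the Chern--Fu--Tang conjecture for every order $d$. It determines the necessary number of colors up to a constant factor.

\begin{corollary}\label{turan}
There are absolute constants $c,C>0$ such that the following hold for all $d\ge2$.
\begin{enumerate}
\item If $a$ is admissible and $a_1^2\ge Cda_2$, then the polynomials $J^{d,n}$ of $p_a$ are hyperbolic for all $n\ge0$. In particular, this holds for $p_\alpha$ if $\alpha\ge Cd$.
\item If $0<\alpha\le cd$, then some polynomial $J^{d,n}$ of $p_\alpha$ is not hyperbolic.
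\end{enumerate}
\end{corollary}

The paper is organized as follows. Section~\ref{prelim} contains the basic identity, estimates for divisor sums, and a criterion for real zeros. We prove the theorems in Section~\ref{proofs} and the corollaries in Section~\ref{cors}. Section~\ref{conclusion} lists some open problems.

\section{Preliminaries}\label{prelim}

\subsection{An identity for consecutive ratios}
Let $b_k>0$ and define $p_n$ by \eqref{exp}, with $p_{-1}:=0$. Logarithmic differentiation gives
\begin{equation}\label{rec}
np_n=\sum_{k=1}^nb_kp_{n-k}.
\end{equation}
This recurrence is also the basis of the inductive proofs of Bessenrodt--Ono inequalities in \cite{HNT}. Set
\[
s_n:=\frac{p_{n-1}}{p_n},\qquad \delta_n:=s_{n+1}-s_n .
\]
Thus $s_0=0$, $\delta_0=1/b_1$, and log-concavity at $n$ means that $\delta_n\ge0$. Applying \eqref{rec} at $t$ and at $t-1$, we obtain
\begin{equation}\label{norm}
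\sum_{\ell=1}^tb_\ell p_{t-\ell}(s_t-s_{t-\ell})=p_{t-1}\qquad(t\ge1).
\end{equation}

Now fix $n\ge1$. For $0\le i<n$ and $0\le t\le n$, define
\begin{gather*}
U_i:=\sum_{m=0}^ib_{n+1-m}p_m,\qquad
V_t:=\sum_{m<t}b_{n+1-m}p_m(s_t-s_m)=\sum_{i<t}\delta_iU_i,\\
B_i:=b_{n-i}p_i-V_i-V_{i+1}.
\end{gather*}
Since $(s_t-s_m)^2=\sum_{i=m}^{t-1}\delta_i\big((s_i-s_m)+(s_{i+1}-s_m)\big)$, we have
\begin{equation}\label{square}
\sum_{i<t}\delta_i(V_i+V_{i+1})=\sum_{m<t}b_{n+1-m}p_m(s_t-s_m)^2 .
\end{equation}

\begin{lemma}\label{identity}
We have $V_n=p_n-(n+1)p_{n+1}\delta_n$ and
\[
(n+1)p_{n+1}s_n\delta_n=\sum_{i<n}\delta_iB_i .
\]
\end{lemma}

\begin{proof}
We may include the vanishing term $m=n$ in the definition of $V_n$. Then \eqref{rec} gives $V_n=(n+1)p_{n+1}s_n-np_n$, which is the first claim. Next take $t=n$ in \eqref{square} and write $p_m(s_n-s_m)=s_np_m-p_{m-1}$. By \eqref{norm}, the right-hand side becomes
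\[
s_nV_n-\sum_{i<n}b_{n-i}p_i(s_n-s_{i+1})=s_nV_n-p_{n-1}+\sum_{i<n}\delta_ib_{n-i}p_i .
\]
Hence $\sum_{i<n}\delta_iB_i=s_n(p_n-V_n)$.
\end{proof}

Suppose for the rest of this subsection that $\delta_0,\dots,\delta_{n-1}\ge0$. For $1\le t\le n$, \eqref{rec} and \eqref{norm} give $\delta_{t-1}tp_t\le p_{t-1}$. Therefore
\begin{equation}\label{slow}
\frac{s_t}t\text{ is non-increasing},\qquad s_t-s_{t-\ell}\le\frac{\ell s_t}t\qquad(1\le\ell\le t\le n).
\end{equation}
Put
\[
X(j,\ell):=\frac{b_{j+\ell}}{b_jb_\ell}.
\]
Given $0\le i<n$, we always write $j:=n-i$. Let $\overline X_i$ be the mean of $X(j,\ell)$ over $1\le\ell\le i+1$ with the weights $b_\ell p_{i+1-\ell}$. Let $X_i^*$ be the maximum of $X(j,\ell)$ over $2\le\ell\le i+1$, with $X_0^*:=0$.

\begin{lemma}\label{bracket}
We have
\[
V_i+V_{i+1}\le\max\big\{\overline X_i,2X_i^*\big\}\,b_jp_i,\qquad \frac{s_n}nU_i\le\overline X_i\,b_jp_i .
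\]
\end{lemma}

\begin{proof}
By \eqref{rec} we have $U_i=\overline X_ib_j(i+1)p_{i+1}$, so the second claim follows from \eqref{slow}. For the first, we compare
\[
V_i+V_{i+1}=\delta_iU_i+2\sum_{\ell=2}^{i+1}b_{j+\ell}p_{i+1-\ell}(s_i-s_{i+1-\ell})
\]
term by term with the case $t=i+1$ of \eqref{norm}, which reads
\[
p_i=\delta_i(i+1)p_{i+1}+\sum_{\ell=2}^{i+1}b_\ell p_{i+1-\ell}(s_i-s_{i+1-\ell}).\qedhere
\]
\end{proof}

\subsection{Explicit bounds for divisor sums}
Let $\sigma(k):=\sum_{r\mid k}r$. By the table of superabundant numbers in \cite{AE}, the maxima of $\sigma(k)/k$ for $k<60$, $k<360$, and $k<27720$ occur at $48$, $240$, and $25200$. They equal $\frac{31}{12}$, $\frac{31}{10}$, and $3.966\ldots$, respectively. After inspecting $k<32$, we obtain
\begin{equation}\label{sigma1}
\sigma(k)\le\tfrac83(k-1)\quad(3\le k<60),\qquad \sigma(k)\le4(k-2)\quad(4\le k<27720).
\end{equation}
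Moreover,
\begin{equation}\label{sigma2}
\frac{\sigma(k)}k\le\frac{n^{1/3}}{5.8}\qquad(k\le n+1,\ n\ge27719).
\end{equation}
Indeed, if $k$ has at most six distinct prime factors, then $\sigma(k)/k<\prod_{p\le13}\frac p{p-1}<5.214$, whereas $27719^{1/3}/5.8>5.217$. If it has $6+r$ of them with $r\ge1$, then $\sigma(k)/k<5.214(\frac{17}{16})^r$ and $n\ge27719\cdot17^r$.

The Euler transform of $a$ has the form \eqref{exp} with $b_k=\sum_{r\mid k}ra_r$. Set
\[
\rho:=\frac{a_2}{a_1},\qquad z:=\frac{b_2}{b_1^2}=\frac{2\rho+1}{a_1}.
\]
Condition (3) of Theorem~\ref{main} says that $z\le1$. If $a$ is admissible, then $\rho\ge1$ and
\begin{equation}\label{submult}
ka_k\le b_k\le\sigma(k)a_k,\qquad a_{j+\ell}\le\frac{\rho}{a_1}a_ja_\ell\le\frac z2a_ja_\ell .
\end{equation}

\begin{lemma}\label{Xbounds}
Let $a$ be admissible.
\begin{enumerate}
\item We have $X(2,2)\le\frac z2$. If $j,\ell\ge2$ and $5\le j+\ell<27720$, then $X(j,\ell)\le\frac{4z}9$.
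\item We have $X(2,1)\le\frac{3z}4$. Moreover, $X(j,1)\le\frac{8z}9$ for $2\le j\le58$, and $X(j,1)\le\frac{4z}3$ for $2\le j\le27718$.
\item We have $X(j,1)\le\frac{2z}3$ for $3\le j\le10$. If $\rho\ge\frac32$, then this holds for $3\le j\le58$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $X(j,\ell)/z=b_1^2b_{j+\ell}/(b_2b_jb_\ell)$ is unchanged when $a$ is multiplied by a constant, so we assume that $a_1=1$. We also assume that $j\ge\ell$, and put $k:=j+\ell$ and $D:=\rho a_\ell-1\ge0$. The proper divisors of $k$ are at most $j$, so
\[
b_k\le a_j(k\rho a_\ell+\sigma(k)-k)=a_j(kD+\sigma(k)).
\]
Furthermore, $b_j\ge ja_j$ and $b_2b_\ell\ge(2\rho+1)(\ell a_\ell+\sigma(\ell)-\ell)\ge2\ell D+3\sigma(\ell)$. Hence
\begin{equation}\label{maxbound}
\frac{X(j,\ell)}z\le\max\left\{\frac k{2j\ell},\frac{\sigma(k)}{3j\sigma(\ell)}\right\}.
\end{equation}
Parts (1) and (2) now follow from \eqref{sigma1}, because $j\sigma(\ell)\ge j(\ell+1)\ge3(k-2)$ for $j\ge\ell\ge2$.

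For (3), let $\ell=1$. The cases $k\in\{5,7,9,11\}$ follow from \eqref{maxbound}. If $k\in\{4,6,8,10\}$, then $\sigma(k)\le2k$, and separating the divisors $1$ and $2$ gives $b_k\le b_2+a_j(k\rho+k-3)$. Since $b_2\le3a_j$ and $(k-4)(\rho-1)\ge0$, we get
\[
3b_k\le2b_2+3a_j(k\rho+k-2)\le2b_2+2ja_j(2\rho+1)\le2b_2b_j .
\]
Finally, let $11\le j\le58$ and $\rho\ge\frac32$, and put $x:=a_{j+1}/a_j\in[1,\rho]$. A proper divisor $r$ of $k$ is at most $j-5$, so $a_r\le a_jx^{-5}$. Thus
\[
\frac{X(j,1)}z\le\frac{kx+(\sigma(k)-k)x^{-5}}{j(2\rho+1)}.
\]
The right-hand side is convex in $x$. By \eqref{sigma1}, it is at most $\frac23$ at $x=1$, and at most $(\frac{12}{11}\rho+\frac53(\frac23)^5)/(2\rho+1)<\frac23$ at $x=\rho$.
\end{proof}

\subsection{Perturbed Sturm sequences}
Sturm's classical argument for three-term recurrences survives a small perturbation of any length.

\begin{lemma}\label{sturm}
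Let $g_0=1,g_1,\dots,g_L$ be real polynomials, and let $g_{-1}:=0$. Suppose that at each point of an interval $I$ we have
\[
g_{j-1}=A_jg_j-D_jg_{j+1}+\sum_{k=2}^je_{j,k}g_{j-k}\qquad(0\le j<L)
\]
for some real numbers with $|A_j|\le12$, $0<D_j\le12$, and $|e_{j,k}|\le1000^{1-k}$.
\begin{enumerate}
\item The number of sign changes in $g_0,\dots,g_L$ is locally constant on $I$ away from the zeros of $g_L$. It changes by at most one across each such zero.
\item At a point where all $A_j\ge8$, we have $g_j>0$ for all $j$. At a point where all $A_j\le-8$, we have $(-1)^jg_j>0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $j$ that at each point of $I$
\begin{equation}\label{three}
g_{j-1}=A_j'g_j-D_j'g_{j+1},\qquad|A_j'-A_j|\le\tfrac12,\quad0<D_j'\le13 .
\end{equation}
The relations with smaller index give $g_{j-k}=u_kg_{j-1}+v_kg_j$ with $|u_k|+|v_k|\le26^{k-1}$. Substituting this into the hypothesis yields $(1-u)g_{j-1}=(A_j+v)g_j-D_jg_{j+1}$ with $|u|,|v|\le\frac{26}{974}$. This proves \eqref{three}.

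By \eqref{three}, two consecutive $g_j$ cannot vanish together. Moreover, if $g_j=0$ with $0<j<L$, then $g_{j-1}g_{j+1}<0$. This gives (1). If $A_j\ge8$, $g_j>0$, and $g_{j-1}\le4g_j$, then $g_{j+1}\ge\frac{3.5}{13}g_j\ge\frac14g_j$. This proves the first half of (2) by induction. For the second half, replace $g_j$ by $(-1)^jg_j$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We begin with the shortest proof, which illustrates the method.

\begin{proof}[Proof of Theorem~\ref{criterion}]
If $\delta_0,\dots,\delta_{n-1}\ge0$, then Lemma~\ref{bracket} gives $B_i\ge0$ for all $i<n$, and Lemma~\ref{identity} gives $\delta_n\ge0$.

Now let $K<2$. Choose $c$ with $\max\{1,K\}<c<2$ and $\varepsilon>0$ with $K(c+2\varepsilon)\le c^2$. For $P=(1-q)^{-c}(1-q^2)^{-\varepsilon}$ we have $b_k\in\{c,c+2\varepsilon\}$, so $Kb_{j+\ell}\le b_jb_\ell$. Singularity analysis at $q=\pm1$ (see \cite[Chapter VI]{FS}) gives
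\[
p_n=c_0n^{c+\varepsilon-1}\left(1+\frac{c_1}n+\frac{(-1)^nc_2}{n^c}+O\left(n^{-2}\right)\right)
\]
with $c_0,c_2>0$. Hence $\log(p_n^2/(p_{n-1}p_{n+1}))=4(-1)^nc_2n^{-c}+O(n^{-2})$, which is negative for large odd $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $p_n=p_a(n)$. Since $p_0=1$, (1) implies (2). Since $p_1^2-p_2=\binom{a_1}2-a_2$, (2) implies (3), and (3) says that $\delta_1\ge0$. It remains to show that $\delta_n>0$ for $n\ge2$. We do so by induction on $n$, for all admissible $a$ with $z\le1$ at once.

Suppose that $\delta_n\le0$ for some such $a$. For $x\ge1$ the sequence $xa$ also satisfies the hypotheses. As $x\to\infty$ we have $p_{xa}(m)\sim(xa_1)^m/m!$, so $xa$ has $\delta_n>0$ for large $x$. By continuity, we may therefore assume that $\delta_n=0$. We have $\delta_0,\dots,\delta_{n-1}\ge0$ by induction, and Lemma~\ref{identity} gives
\begin{equation}\label{critical}
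V_n=p_n,\qquad\sum_{i<n}\delta_iB_i=0 .
\end{equation}
Put $s:=s_n=s_{n+1}$, $\beta_0:=1$, and $\beta_k:=b_ks^k$ for $k\ge1$. Note that $\beta_1=s/s_1\ge1$. We derive a contradiction in four steps.

\medskip\noindent
\emph{Step 1: $n=2$ or $\beta_1<\frac32$.} Here $\beta_0,\dots,\beta_{n+1}$ turns out to be unimodal, which is enough for an argument in the spirit of \cite{Ha}. We first claim that
\begin{equation}\label{decrease}
\beta_{k+1}<\beta_k\qquad(3\le k\le n).
\end{equation}
This is vacuous if $n=2$, so assume that $\beta_1<\frac32$. Then $(2\rho+1)s\le\beta_1<\frac32$, whence $s<\frac12$, $\rho s<\frac34$, and $\rho s^2<\frac14$. Using \eqref{rec}, $p_{n+1-k}\le s^kp_{n+1}$, and $a_r\le a_1\rho^{r-1}$, we find that
\[
n+1\le\sum_{k\ge1}\beta_k\le\sum_{h\ge1}\frac{a_1s^h}{(1-\rho s^h)^2}\le\frac3{2(1-\rho s)^2}+\frac83 .
\]
Thus $n\le25$. If $\rho<\frac32$, then $\rho s<\frac9{16}$ and hence $n\le9$. In either case, Lemma~\ref{Xbounds}~(3) gives $\beta_{k+1}/\beta_k=\beta_1X(k,1)<1$ for $3\le k\le n$, which is \eqref{decrease}.

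The first three ratios $\beta_k/\beta_{k-1}$ are $\beta_1\ge\beta_1z>\beta_1X(2,1)$. So there is a $K\in\{1,2,3\}$ such that $\beta_k\ge\beta_{k-1}$ for $1\le k\le K$ and $\beta_k<\beta_{k-1}$ for $K<k\le n+1$. Let $v_k:=p_{n-k}/(p_ns^k)$, so that $v_0=v_1=1$. Applying \eqref{rec} at $n-1$, $n$, and $n+1$ gives
\begin{align*}
\sum_{k=1}^{n+1}(\beta_k-\beta_{k-1})v_k&=n-(1+(n-1))=0,\\
\sum_{k=1}^{n+1}(\beta_k-\beta_{k-1})v_{k-1}&=(n+1)-(1+n)=0 .
\end{align*}
If $K=n+1$, then the second identity forces $\beta_0=\beta_1=\beta_2=\beta_3$, which is impossible. Hence $K\le n$ and $\theta:=v_K/v_{K-1}>0$. The ratio $v_k/v_{k-1}=s_{n+1-k}/s$ is non-increasing in $k$ and vanishes for $k=n+1$. So in the vanishing sum
\[
\sum_{k=1}^{n+1}(\beta_k-\beta_{k-1})(v_k-\theta v_{k-1})
\]
every term is non-negative and the last one is positive. This is a contradiction.

\medskip\noindent
\emph{Step 2: A reduction.} From now on, $n\ge3$ and $\beta_1\ge\frac32$. The term $i=n-1$ in \eqref{critical} may be negative, and we compute it exactly. Let $y:=\delta_{n-1}U_{n-1}/p_n$. By \eqref{critical} and \eqref{rec}, we have $0\le y\le1$ and
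\[
V_{n-1}=(1-y)p_n,\qquad sU_{n-1}=(n+1-\beta_1)p_n,\qquad\delta_{n-1}=\frac{sy}{n+1-\beta_1}.
\]
Thus $B_{n-1}=(\beta_1-2+y)p_n$. Set
\[
\kappa:=\frac s{n-\frac12},\qquad\vartheta:=\min\left\{\frac1{10},\frac1{20}+\frac y2\right\}.
\]
Since $(\beta-2+y)/(n+1-\beta)$ increases with $\beta<n+1$, we obtain
\[
\delta_{n-1}B_{n-1}\ge\kappa y\left(y-\tfrac12\right)p_n .
\]
Call an index $i\le n-2$ \emph{good} if $B_i\ge\vartheta\kappa U_i$. We claim that it suffices to find a $t$ such that
\begin{equation}\label{goal}
\text{every $i$ with $t\le i\le n-2$ is good,}\qquad\text{and}\qquad V_t<\frac{p_n}{100n}.
\end{equation}
Indeed, \eqref{square} gives $\sum_{i<t}\delta_iB_i\ge-sV_t$. Also $y(y-\frac12)+\vartheta(1-y)\ge\frac1{100}$, because the left-hand side equals $(y-\frac3{10})^2+\frac1{100}$ if $y\ge\frac1{10}$ and $\frac{y^2}2+\frac{1-y}{20}$ otherwise. So \eqref{goal} implies that
\[
\sum_{i<n}\delta_iB_i\ge\kappa y\left(y-\tfrac12\right)p_n+\vartheta\kappa\big((1-y)p_n-V_t\big)-sV_t\ge\kappa\left(\frac{p_n}{100}-nV_t\right)>0,
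\]
which contradicts \eqref{critical}.

We use two tests for goodness. Since $\vartheta\kappa\le\frac s{8n}$, Lemma~\ref{bracket} shows that $i$ is good if
\begin{equation}\label{G1}
\max\big\{\overline X_i,2X_i^*\big\}+\tfrac18\overline X_i\le1 .
\end{equation}
Since $V_i\le V_{i+1}\le V_{n-1}$ and $\kappa U_i\le\kappa U_{n-1}\le p_n$, it is also good if
\begin{equation}\label{G2}
b_jp_i\ge(2-2y+\vartheta)p_n .
\end{equation}

\medskip\noindent
\emph{Step 3: $n\le27718$.} First let $j=2$. Lemma~\ref{Xbounds} gives $\overline X_i\le\frac{3z}4$ and $X_i^*\le\frac z2$, so \eqref{G1} holds if $z\le\frac{32}{35}$. Otherwise $\beta_2=z\beta_1^2>2.05$. By \eqref{rec} we have $n+1\ge\beta_1+\beta_2$, and so
\[
\frac{b_2p_{n-2}}{p_n}=\beta_2\left(1-\frac y{n+1-\beta_1}\right)\ge\beta_2-y\ge2-2y+\vartheta .
\]
This is \eqref{G2}.

Now let $j\ge3$. Then $X_i^*\le\frac49$, so \eqref{G1} holds provided that $\overline X_i\le\frac89$. If $j\le58$, this is immediate from Lemma~\ref{Xbounds}. If $i\ge1$, then the weights of $\ell=2$ and $\ell=1$ in $\overline X_i$ have ratio $b_2s_i/b_1\ge b_2s_1/b_1=z$. Hence
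\[
\overline X_i\le\frac{4z}9+\frac1{1+z}\left(\frac{4z}3-\frac{4z}9\right)\le\frac89 .
\]
Thus \eqref{goal} holds with $t=0$ if $n\le58$.

For $n\ge59$ we take $t=1$. By \eqref{sigma1} and \eqref{submult}, we have $V_1=b_{n+1}/a_1\le2na_n$. Keeping only the term $(\sum_ka_kq^k)^8/8!$ of the exponential series (compare \cite[Section 4.2]{HN}) and using \eqref{submult}, we get
\[
p_n\ge\frac{2^7}{8!}\binom{n-1}7a_n>200n^2a_n .
\]
The last inequality holds because $\binom{58}7>3\cdot10^8$ and $\binom{n-1}7n^{-2}$ is increasing. This proves \eqref{goal}.

\medskip\noindent
\emph{Step 4: $n\ge27719$.} Put $u:=n^{1/3}>30$, $\tau:=u/5.8$, and $t:=\lfloor\frac n2\rfloor$. By \eqref{sigma2}, we have $ka_k\le b_k\le\tau ka_k$ for $k\le n+1$.

We first bound $V_t$. Let $h_0:=2$ and $h_k:=a_kp_{n+1-k}/p_{n+1}$ for $1\le k\le n+1$. This sequence is log-concave, since $2a_2\le a_1^2$. By \eqref{rec} we have $\sum_kkh_k\le n+1$, so $h_{k_0}\le1$ for some $1\le k_0\le\frac32\sqrt n$. Thus $h_k\le2^{1-k/k_0}\le2^{1-\sqrt n/3}$ for $k\ge\frac n2$, and
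\[
V_t\le\tau p_n\sum_{\frac n2<k\le n+1}kh_k\le\tau n^22^{-\sqrt n/3}p_n<\frac{p_n}{100n}.
\]
For the last inequality, note that $n^{10/3}2^{-\sqrt n/3}$ is decreasing in our range, and that $100\tau n^3<2^{54}<2^{\sqrt n/3}$ for $n=27719$.

It remains to show that each $i$ with $t\le i\le n-2$ is good. Let $x:=s_{i+1}a_{j+1}/a_j$. Since $a_j\ge2(a_{j+1}/a_j)^j$ and $p_i\ge s_{i+1}^jp_n$, we have $b_jp_i\ge2jx^jp_n$. By \eqref{G2} we may assume that $2jx^j<2.1$. As $j\ge2$, this gives $x<e^{-0.64/j}$.

For $1\le\ell\le i+1$, consider the two choices
\[
w_\ell:=s_{i+1}-s_{i+1-\ell}\qquad\text{and}\qquad w_\ell:=\frac{s_{i+1}}{i+1}.
\]
For both, \eqref{rec}, \eqref{norm}, and \eqref{slow} give $\sum_\ell b_\ell p_{i+1-\ell}w_\ell=p_i$ and $0\le w_\ell\le2\ell s_{i+1}/n$. Define
\[
\omega_\ell:=\frac{a_{j+\ell}\,p_{i+1-\ell}\,w_\ell}{a_jp_i},\qquad W:=\sum_{\ell=1}^{i+1}\left(1+\frac\ell j\right)\omega_\ell .
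\]
Log-concavity and \eqref{submult} then yield
\[
\omega_\ell\le\frac{2\ell x^\ell}n,\qquad\sum_\ell\ell\omega_\ell\le\frac12,\qquad\sum_\ell b_{j+\ell}p_{i+1-\ell}w_\ell\le\tau Wb_jp_i .
\]
We claim that $W\le2.72/u$. The function $(v+v^2)e^{-0.64v}$ is unimodal on $[0,\infty)$, with integral less than $10.1$ and maximum less than $1.8$. So if $j\le\frac u3$, then
\[
W\le\frac2n\left(10.1j^2+1.8j\right)\le\frac{22j^2}n<\frac{2.72}u .
\]
If $j>\frac u3$, we split $\sum_\ell\omega_\ell$ at $L:=0.6u$ and obtain
\[
W\le\frac1{2j}+\frac1{2L}+\frac{L(L+1)}n\le\frac{1.5+0.84+0.38}u=\frac{2.72}u .
\]
Applying this bound to both choices of $w_\ell$, we conclude that
\[
V_i+V_{i+1}+\vartheta\kappa U_i\le2V_{i+1}+\frac{s_{i+1}U_i}{8(i+1)}\le\frac{17}8\cdot\frac{2.72}{5.8}\,b_jp_i<b_jp_i .
\]
Thus $i$ is good. This proves \eqref{goal} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
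Write $f=\sum_kf_kq^k$ and $P:=f^m$, so that $b_k=mk\lambda_k$. With $N:=n+d$, we have
\[
J^{d,n}(X)=\left[q^N\right](q+X)^dP(q).
\]
We are free to rescale $q$ by a positive constant. Log-concavity gives $\lambda_k\le f_k\le\lambda_1^k$. Let $\varepsilon:=10^{-4}$. All implied constants below are absolute.

\medskip\noindent
\emph{Case 1: $N\le\varepsilon m$.} Rescale so that $b_1=N$. Then $\lambda_1\le\varepsilon$ and $0\le b_k\le N(2\varepsilon)^{k-1}$. Let $g_j(x):=[q^j](1-xq)^dP(q)$. Logarithmic differentiation in $q$ gives
\[
(xN-b_2)g_{j-1}=\big(N+x(j-d)\big)g_j-(j+1)g_{j+1}+\sum_{k=2}^j(b_{k+1}-xb_k)g_{j-k}.
\]
For $x\ge\frac1{10}$ we have $0.998xN\le xN-b_2\le xN$. So Lemma~\ref{sturm} applies with $L=N$ and $I=[\frac1{10},\infty)$. At $x=\frac1{10}$ all $A_j\ge9$, so there are no sign changes. For large $x$ the sign of $g_j$ is $(-1)^{\min\{j,d\}}$, so there are $d$ sign changes. Hence $g_N(x)=(-x)^dJ^{d,n}(-1/x)$ has $d$ distinct positive zeros.

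\medskip\noindent
\emph{Case 2: $N>\varepsilon m$.} Here $J^{d,n}$ resembles a Hermite polynomial, as in \cite{GORZ}. To retain uniformity in $d$, we compare the recurrences instead of the polynomials.

Let $R$ be the radius of convergence of $f$. If $R<\infty$, then $f_kR^k$ is non-decreasing. So in any case $f(r)\to\infty$ as $r\to R$, and we may rescale so that $\mu:=\sum_kk\lambda_k$ equals $N/m$. Let $Z$ be a random variable with $\Pr(Z=k)=f_k/f(1)$. It has mean $\mu$ and variance $\nu^2:=\sum_kk^2\lambda_k\ge\mu>\varepsilon$. Put
\[
\Phi(w):=\mathbb E\,e^{w(Z-\mu)/\nu}=\exp\Bigg(\sum_{k\ge1}\lambda_k\left(e^{kw/\nu}-1\right)-\frac{\mu w}\nu\Bigg).
\]
We claim that $\log\Phi$ is holomorphic in a fixed disc about $0$, where
\begin{equation}\label{major}
\log\Phi(w)=\frac{w^2}2+O\left(|w|^3\right).
\end{equation}
We also claim that there is an absolute $C_1$, and for each $\eta>0$ a $c_\eta>0$, such that
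\begin{equation}\label{minor}
|\Phi(iv)|\le\min\left\{e^{-c_\eta},\frac{C_1}{|v|}\right\}\qquad(\eta\le|v|\le\pi\nu).
\end{equation}

To see this, let $M:=\Pr(Z=k_0)$ be the largest probability. Chebyshev's inequality gives $(4\nu+1)M\ge\frac34$, so $M\gg1/\nu$. At distance $\lceil2/M\rceil$ from $k_0$ the probabilities are at most $M/2$. Log-concavity therefore gives $\Pr(Z=k)\le2M\cdot2^{-M|k-k_0|/3}$. It follows that $M\asymp1/\nu$, that $|\mu-k_0|\ll\nu$, and that $\Phi$ is bounded in a fixed disc. This proves \eqref{major}.

Summation by parts gives $|\Phi(iv)|\le2M/|1-e^{iv/\nu}|\le C_1/|v|$. It remains to bound
\[
\chi(v):=-\log|\Phi(iv)|=\sum_{k\ge1}\lambda_k\left(1-\cos\frac{kv}\nu\right)
\]
from below when $\eta\le|v|\le\min\{2C_1,\pi\nu\}$. If $\nu\ge2C_1$, choose an integer $h$ with $2C_1\le h|v|\le4C_1$. Then $\chi(v)\ge\chi(hv)/h^2\gg\eta^2$. If $\nu<2C_1$, then the term $k=1$ is already $\gg\eta^2$, because $\varepsilon<\sum_kk\lambda_1^k$ forces $\lambda_1\gg1$. This proves \eqref{minor}.

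Now let $\xi(w):=\nu(e^{w/\nu}-1)$, so that $\xi(w)=w+O(|w|^2)$ near $0$ and $|\xi(iv)|\le|v|$. By Cauchy's formula,
\[
\mu_j:=\int_{-\pi\nu}^{\pi\nu}\xi(iv)^j\Phi(iv)^m\,dv=\frac{2\pi\nu}{P(1)}\left[q^N\right]\nu^j(q-1)^jP(q).
\]
Fix a sufficiently small absolute $\eta>0$, and let $\mu_j'$ be the part of this integral with $|v|\ge\eta$. If $j\le d$ and $C$ is large, then \eqref{minor} gives
\[
|\mu_j'|\le\frac2\eta C_1^{j+2}e^{-c_\eta(m-j-2)}\le e^{-c_\eta m/2}.
\]
Define the entire function
\[
E(t):=\int_{-\eta}^\eta e^{mt\xi(iv)}\Phi(iv)^m\,dv+\sum_{j=0}^d\mu_j'\frac{(mt)^j}{j!}.
\]
Its Taylor coefficients are real, and for $j\le d$ they equal $\mu_jm^j/j!$.

We estimate $E(t)$ for complex $|t|\le t_0$, where $t_0$ is small in terms of $\eta$. By \eqref{major}, the function $H(w):=\log\Phi(w)+t\xi(w)$ has a critical point $w_0=-t+O(|t|^2)$, which is holomorphic in $t$. For $|v|\le\eta$, we have
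\[
S(t):=H(w_0)=-\frac{t^2}2+O\left(|t|^3\right),\qquad H(w_0+iv)=S(t)-\frac{v^2}2\big(1+O(|t|+|v|)\big).
\]
Shift the path of integration $[-i\eta,i\eta]$ by $w_0$. On the two connecting segments, $\operatorname{Re}H\le-\eta^2/4+O(t_0)$. The finite sum in $E(t)$ is at most $e^{m(t_0-c_\eta/2)}$ in absolute value. Both contributions are exponentially small compared with $e^{mS(t)}$, and hence
\[
E(t)=\sqrt{\frac{2\pi}m}\,e^{mS(t)}\left(1+O\left(|t|+m^{-\frac12}\right)\right).
\]
Fix $t_0$ small enough and take $C$ large. Then $E$ has no zeros in $|t|\le t_0$, and there
\[
\sum_{k\ge1}\gamma_kt^k:=\frac1m\log\frac{E(t)}{E(0)}=S(t)+O\left(\frac1m\right).
\]
The $\gamma_k$ are real, and Cauchy's estimates give $|\gamma_k|\le t_0^{-k}$ and $|2\gamma_2+1|\le\frac1{10}$.

Finally, for $r>0$ define polynomials $g_j$ by
\[
\sum_{j\ge0}g_j(x)t^j:=e^{mr(rx-\gamma_1)t}\frac{E(rt)}{E(0)}.
\]
Logarithmic differentiation in $t$ gives
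\[
-2\gamma_2g_{j-1}=xg_j-\frac{j+1}{mr^2}g_{j+1}+\sum_{k=2}^j(k+1)\gamma_{k+1}r^{k-1}g_{j-k}.
\]
Choose $r$ small in terms of $t_0$, and then $C\ge r^{-2}$. Lemma~\ref{sturm} applies with $L=d$ and $I=[-10,10]$. There are no sign changes at $x=10$ and $d$ sign changes at $x=-10$, so $g_d$ has $d$ distinct real zeros. By the formula for $\mu_j$, the polynomial $g_d(x)$ is a non-zero multiple of
\[
\left[q^N\right]\big(\nu(q-1)+rx-\gamma_1\big)^dP(q)=\nu^dJ^{d,n}\left(\frac{rx-\gamma_1}\nu-1\right).\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{cors}

\begin{proof}[Proof of Corollary~\ref{colors}]
For $a_n=\alpha u_n$, condition (3) of Theorem~\ref{main} reads $\alpha u_1^2\ge2u_2+u_1$. In (1), we have $u_2\le u_1^2$ and $u_1\ge1$, so this holds for $\alpha\ge3$. For $u_n=n^\gamma$, it reads $\alpha\ge2^{\gamma+1}+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{turan}]
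(1) Let $m:=a_1^2/(2a_2+a_1)\ge a_1^2/(3a_2)$. The sequence $a/m$ is admissible and satisfies condition (3) of Theorem~\ref{main} with equality. So Theorem~\ref{powers} applies to $f=\prod_{n\ge1}(1-q^n)^{-a_n/m}$, and the claim follows after tripling $C$.

(2) Write $p_n=p_\alpha(n)$ and $P=\sum_np_nq^n$. Suppose that $\alpha\le cd$, where $c\le\frac12$ is small, and that every $J^{d,n}$ is hyperbolic. We show that the $d$-th differences of $p_n$ are then too small to account for the growth of $P$ near $q=-1$.

Newton's inequalities show that $(p_n)$ is log-concave. Hence $\alpha\ge3$, the sequence $p_n$ is strictly increasing, and \eqref{slow} holds. By \eqref{rec},
\[
N\le\alpha\sum_{k\ge1}\sigma(k)s_N^k=\alpha\sum_{h\ge1}\frac{s_N^h}{(1-s_N^h)^2}\le\frac{\alpha\zeta(2)}{(\log s_N)^2},
\]
so $(1-s_N)^2\le d/N$. For $N\ge d$, hyperbolicity gives $[q^N](1-xq)^dP=p_N\prod_{i=1}^d(1-\xi_ix)$ with real $\xi_i$. Comparing the coefficients of $x$ and $x^2$, we find that
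\[
\frac1d\sum_{i=1}^d(1-\xi_i)^2=(1-s_N)^2+(d-1)s_N(s_N-s_{N-1})\le\frac{2d}N .
\]
The inequality of arithmetic and geometric means then yields
\begin{equation}\label{difference}
\left|\left[q^N\right](1-q)^dP\right|\le\left(\frac{2d}N\right)^{\frac d2}p_N .
\end{equation}
Trivially, the left-hand side is also at most $2^dp_N$ for all $N\ge0$.

Recall that $\frac1\alpha\log P(e^{-t})=\sum_{k\ge1}\frac1{k(e^{kt}-1)}$ is at most $\zeta(2)/t$, and is asymptotic to it as $t\to0^+$. Since $P(-q)=P(q^2)^3/(P(q)P(q^4))$, we also have $\frac1\alpha\log P(-e^{-t})\sim\zeta(2)/(4t)$. Take $t:=\alpha\zeta(2)/(10d)$ and $N_0:=2e^{20}d$. If $c$ is small enough, then
\[
P\left(e^{-t}\right)\le e^{10d},\qquad P\left(-e^{-t}\right)\ge e^{2d},\qquad\sum_{N<N_0}p_N\le\min_{v>0}e^{vN_0+\frac{\alpha\zeta(2)}v}\le e^d .
\]
Evaluate $(1-q)^dP$ at $q=-e^{-t}$, using \eqref{difference} for $N\ge N_0$ and the trivial bound otherwise. This gives
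\[
e^{2d}\le2^d\sum_{N<N_0}p_N+e^{-10d}P\left(e^{-t}\right)\le(2e)^d+1,
\]
which is false.
\end{proof}

\section{Concluding remarks}\label{conclusion}
We close with some questions which are left open.
\begin{enumerate}
\item Determine whether Theorem~\ref{main} holds for all non-negative log-concave sequences without internal zeros and with $a_1\ge2$. This would include colored partitions with bounded parts. The example in the proof of Theorem~\ref{criterion} shows that $a_1<2$ cannot be allowed.
\item Treat sequences for which finitely many initial inequalities fail, such as $p_\alpha(n)$ with $1\le\alpha<3$. Lemma~\ref{identity} remains valid, but some of the $\delta_i$ are negative.
\item Let $\alpha(d)$ be the least number such that all $J^{d,n}$ of $p_\alpha$ are hyperbolic for $\alpha\ge\alpha(d)$. We have shown that $\alpha(2)=3$ and $\alpha(d)\asymp d$. Find $\alpha(3)$, and decide whether $\alpha(d)/d$ converges.
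\item Give an injective proof of Theorem~\ref{main} for integer sequences.
\end{enumerate}

\end{document}
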